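\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\0}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\spa}{\mathop{\rm span}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\ke}{\mathop{\rm Ker}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A direct construction of waves with unbounded vorticity]{Periodic water waves with unbounded vorticity: a direct construction of strong solutions}
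\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Martin and Matioc on the existence of small-amplitude periodic capillary and capillary-gravity water waves with an arbitrary $L_r$-integrable vorticity function.
The height function formulation is solved in its strong form, in a space of exponentially summable Fourier series.
The linear theory then reduces to one estimate for an ordinary differential equation, and the real-analyticity of the streamlines is built into the space.
The proof covers every $r\in(1,\infty)$ and also the endpoint $r=1$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

This paper deals with two-dimensional periodic waves that travel on an inviscid, incompressible fluid layer of finite depth under the influence of surface tension and, possibly, of gravity.
The flow has no stagnation points, and its vorticity is prescribed by a function $\gamma$ of which we only know that it belongs to $L_r$.

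For H\"older continuous vorticity, such waves were obtained by Wahl\'en \cite{W06b,W06a}, following the work of Constantin and Strauss \cite{CS04} on gravity waves.
Discontinuous bounded vorticity was treated in \cite{CS11} for gravity waves and in \cite{CM14a,MM14} in the presence of capillarity.
Martin and Matioc \cite{CM14} then removed the boundedness assumption: for any $\gamma\in L_r$ with $r\in(1,\infty)$, they constructed real-analytic curves of strong solutions that bifurcate from laminar flows.
This is the result we reprove, cf. Theorem \ref{T:MT}.

The proof in \cite{CM14} passes to a weak formulation with a nonlocal boundary condition, and it obtains the Fredholm property of the linearization from Schauder theory.
The bifurcation points are located through a detailed asymptotic study of a Wronskian.
Finally, the regularity theorem of A.-V. Matioc and B.-V. Matioc \cite{MM14} is needed to see that the weak solutions are strong and have real-analytic streamlines.
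The later work of Escher, Knopf, Lienstromberg, and Matioc \cite{EKLM20} on stratified flows uses the wavelength as bifurcation parameter, but it also proceeds by way of weak solutions and a regularity theorem.
Both existence results exclude the case $r=1$.

These steps can be avoided because the rough coefficient $\gamma$ depends only on the vertical variable of the height function formulation.
We expand in a Fourier series in the horizontal variable, measure each coefficient in a one-dimensional Sobolev norm, and sum with an exponential weight.
The original equations then define a real-analytic map, and its zeros are automatically strong solutions with real-analytic streamlines.
The linearization acts on each mode separately and is inverted by means of the elementary Lemma \ref{L:2}.
The dispersion relation is written as a minimum, so that one test function produces the bifurcation points, and one inequality gives both the simplicity of the kernel and the bound on the remaining modes, cf. Lemma \ref{L:3}.
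Apart from standard facts on Sobolev spaces over an interval, the only tool is the Crandall--Rabinowitz theorem.

Several ingredients have predecessors.
The parametrization of the laminar flows, the associated Sturm--Liouville problem, and the use of bifurcation from a simple eigenvalue are taken from \cite{CS04,W06b,W06a,CM14}.
A minimization problem was used to find the bifurcation point already in \cite{CS04}, and concavity of the dispersion function in the squared wave number appears, for smooth shear flows, in \cite{LZ21}.
Our spaces are variants of the Wiener--Sobolev spaces that Gancedo, Granero-Belinch\'on, and Scrobogna \cite{GGS20,GS21} introduced for time-dependent free boundary problems; see also \cite{CH26} for the use of algebras of Fourier coefficients for steady waves.
The proof of Lemma \ref{L:2} is the usual accretivity argument in $L_r$.
Our contribution is to combine these tools in a setting where no elliptic theory in two variables is required.

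In Section \ref{Sec:2} we recall the formulations of the problem and their equivalence, and we state the existence theorem.
Its proof, which does not use the equivalence, occupies Section \ref{Sec:3}.

\section{The formulations of the problem and the main result}\label{Sec:2}

Let $\s:=\R/(2\pi\Z)$, and fix the surface tension coefficient $\sigma>0$ and the gravity constant $g\geq0$.
In the frame moving with the wave speed $c$, the fluid occupies the domain $\0_\eta:=\{(x,y)\,:\,x\in\s,\ -d<y<\eta(x)\}$, where $\eta>-d$ has mean zero.
Writing $\kappa:=\eta''/(1+\eta'^2)^{3/2}$, the {\em velocity formulation} for the velocity field $(u,v)$ and the pressure $P$ is
\begin{equation}\label{eq:E}
\left\{
\begin{array}{rcll}
(u-c)u_x+vu_y&=&-P_x&\text{in $\0_\eta$},\\
(u-c)v_x+vv_y&=&-P_y-g&\text{in $\0_\eta$},\\
u_x+v_y&=&0&\text{in $\0_\eta$},\\
P&=&P_0-\sigma\kappa&\text{on $y=\eta(x)$},\\
v&=&(u-c)\eta'&\text{on $y=\eta(x)$},\\
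v&=&0&\text{on $y=-d$},
\end{array}
\right.
\end{equation}
with constant atmospheric pressure $P_0$.
If $u<c$ in $\ov\0_\eta$, the function $\psi$ with $\nabla\psi=(-v,u-c)$ leads to the {\em stream function formulation}
\begin{equation}\label{eq:psi}
\left\{
\begin{array}{rcll}
\Delta\psi&=&\gamma(-\psi)&\text{in $\0_\eta$},\\
|\nabla\psi|^2+2g(y+d)-2\sigma\kappa&=&Q&\text{on $y=\eta(x)$},\\
\psi&=&0&\text{on $y=\eta(x)$},\\
\psi&=&-p_0&\text{on $y=-d$}.
\end{array}
\right.
\end{equation}
Here $p_0<0$ is the relative mass flux, $\gamma$ is the vorticity function, and the constant $Q\in\R$ is part of the solution.
We set
\[
I:=(p_0,0),\qquad \0:=\s\times I,\qquad \G(p):=\int_0^p\gamma(s)\,ds,\qquad \G_M:=\max_{\ov I}\G.
\]
In the coordinates $(q,p):=(x,-\psi(x,y))\in\ov\0$, the function $h(q,p):=y+d$ solves the {\em height function formulation}
\begin{equation}\label{PB}
\left\{
\begin{array}{rcll}
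(1+h_q^2)h_{pp}-2h_ph_qh_{pq}+h_p^2h_{qq}-\gamma h_p^3&=&0&\text{in $\0$},\\[1ex]
\displaystyle 1+h_q^2+(2gh-Q)h_p^2-2\sigma\frac{h_p^2h_{qq}}{(1+h_q^2)^{3/2}}&=&0&\text{on $p=0$},\\[1ex]
h&=&0&\text{on $p=p_0$},
\end{array}
\right.
\end{equation}
and the absence of stagnation points means that
\begin{equation}\label{PBC}
\min_{\ov\0}h_p>0.
\end{equation}

Throughout the paper $r\in[1,\infty)$, $\alpha:=(r-1)/r$, and $\tr_0h:=h(\cdot,0)$.
A {\em strong solution} of \eqref{PB} is a function $h\in C^{1+\alpha}(\ov\0)\cap W^2_r(\0)$ with $\tr_0h\in W^2_r(\s)$ that satisfies the equations almost everywhere, for some $Q\in\R$.
The next result, due to \cite{CM14} for $r>1$ and to \cite{EKLM20} for $r\geq1$, says that strong solutions describe water waves.
For completeness we include a condensed version of the chain rule argument of \cite{EKLM20}.
We abbreviate $\cW(U):=C^\alpha(\ov U)\cap W^1_r(U)$.

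\begin{thm}[Equivalence of the formulations]\label{T:EQ}
The following problems are equivalent:
\begin{itemize}
\item[$(i)$] \eqref{PB}--\eqref{PBC} for a strong solution $h$ and $\gamma\in L_r(I)$;
\item[$(ii)$] \eqref{eq:psi} for $\eta\in W^2_r(\s)$, $\psi\in C^{1+\alpha}(\ov\0_\eta)\cap W^2_r(\0_\eta)$ with $\psi_y<0$ in $\ov\0_\eta$, and $\gamma\in L_r(I)$;
\item[$(iii)$] \eqref{eq:E} for $\eta\in W^2_r(\s)$ and $u,v,P\in\cW(\0_\eta)$ with $u<c$ in $\ov\0_\eta$.
\end{itemize}
\end{thm}

\begin{proof}
The class $\cW$ is stable under products, under division by elements without zeros, and under $C^1$-diffeomorphisms between $\ov\0$ and $\ov\0_\eta$, and the product and chain rules hold in it.

Given $h$ as in $(i)$, let $d$ be the mean of $\tr_0h$ and $\eta:=\tr_0h-d$.
Then $(q,p)\mapsto(q,h-d)$ is a $C^1$-diffeomorphism from $\ov\0$ onto $\ov\0_\eta$, and its inverse $(x,y)\mapsto(x,-\psi)$ defines $\psi$.
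In the same way, $\psi$ as in $(ii)$ defines $h$.
At corresponding points $\nabla\psi=(h_q,-1)/h_p$ and $\nabla h=-(\psi_x,1)/\psi_y$, so the regularity classes in $(i)$ and $(ii)$ correspond.
Since $\p_x=\p_q-(h_q/h_p)\p_p$ and $\p_y=h_p^{-1}\p_p$, we have
\[
|\nabla\psi|^2=\frac{1+h_q^2}{h_p^2},\qquad \Delta\psi=\frac{(1+h_q^2)h_{pp}-2h_ph_qh_{pq}+h_p^2h_{qq}}{h_p^3}.
\]
Hence $(i)$ and $(ii)$ are equivalent.

The third, fifth, and sixth equations of \eqref{eq:E} hold exactly when $(-v,u-c)=\nabla\psi$ for a function $\psi$ that is constant on the surface and on the bed, and therefore periodic in $x$.
We normalize $\psi=0$ on the surface and denote by $-p_0>0$ its value on the bed.
With $E:=P+|\nabla\psi|^2/2+g(y+d)$, the first two equations of \eqref{eq:E} read $\nabla E=\Delta\psi\,\nabla\psi$, which in the coordinates $(q,p)$ means
\[
E_q=0,\qquad E_p=-\Delta\psi.
\]
Thus, if $(iii)$ holds, then $E=E(p)\in W^1_r(I)$, and we set $\gamma:=-E'$ and $Q:=2(E(0)-P_0)$.
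If $(ii)$ holds, we define $P\in\cW(\0_\eta)$ by requiring that $E=P_0+Q/2-\G(p)$.
In both cases the fourth equation of \eqref{eq:E} is the second equation of \eqref{eq:psi}.
\end{proof}

We can now state the main result. For $r>1$ it is the existence theorem of \cite{CM14}.

\begin{thm}[Existence]\label{T:MT}
Let $r\in[1,\infty)$, $p_0<0$, and $\gamma\in L_r(I)$.
There is a positive integer $N$ such that, for every integer $n\geq N$, the problem \eqref{PB}--\eqref{PBC} has a local real-analytic curve $\cC_n\subset C^{1+\alpha}(\ov\0)$ of strong solutions.
For every $h\in\cC_n$,
\begin{itemize}
\item[$(i)$] $h\in W^2_r(\0)$;
\item[$(ii)$] $h(\cdot,p)$ is real-analytic for each $p\in[p_0,0]$.
\end{itemize}
One point of $\cC_n$ is a laminar flow, that is, it does not depend on $q$.
Every other point is a wave of minimal period $2\pi/n$ that has exactly one crest and one trough per period and is symmetric about the crest line.
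\end{thm}

\begin{rem}
Pure capillary waves correspond to $g=0$ and are included.
The proof also applies to every $n$ admitted in \cite{CM14}, cf. Remark \ref{R:N}.
\end{rem}

\section{Strong solutions of the height function formulation}\label{Sec:3}

In this section we prove Theorem \ref{T:MT}.
Let $n$ be a positive integer, to be restricted in Lemma \ref{L:3}.
All sums run over $m\in n\N=\{0,n,2n,\dots\}$, and $\|\cdot\|_r$ is the norm of $L_r(I)$.
Constants $C$ may depend on $r,p_0,\gamma,g,\sigma,n$ and on the parameter $\lambda$ introduced below, but never on $m$.

For $Z\in\{L_r(I),C(\ov I),\R\}$, let $\cA(Z)$ be the Banach space of all series
\[
f=\sum\big(f_m\cos(mq)+\wt f_m\sin(mq)\big)\quad\text{with}\quad \|f\|_{\cA(Z)}:=\sum e^m\big(\|f_m\|_Z+\|\wt f_m\|_Z\big)<\infty,
\]
where $\wt f_0=0$.
The product formulas for sines and cosines and the inequality $e^{|m\pm k|}\leq e^me^k$ show that $\cA(C(\ov I))$ and $\cA(\R)$ are Banach algebras, and that
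\begin{equation}\label{prod}
\|\phi f\|_{\cA(L_r(I))}\leq\|\phi\|_{\cA(C(\ov I))}\|f\|_{\cA(L_r(I))}.
\end{equation}
On $W^2_{r,0}:=\{w\in W^2_r(I)\,:\,w(p_0)=0\}$ we use the equivalent norms
\[
|w|_m:=\|w''\|_r+(1+m)\|w'\|_r+(1+m)^2\big(\|w\|_r+|w(0)|\big),
\]
whose last term accounts for the curvature in \eqref{PB}.
We work in the Banach spaces
\begin{align*}
X&:=\Big\{w=\sum w_m(p)\cos(mq)\,:\,w_m\in W^2_{r,0},\ \|w\|_X:=\sum e^m|w_m|_m<\infty\Big\},\\
Y&:=\big\{(f,\xi)\in\cA(L_r(I))\times\cA(\R)\,:\,\text{$f$ and $\xi$ are even in $q$}\big\}.
\end{align*}
Since $\|w_m'\|_\infty+(1+m)\|w_m\|_\infty\leq C|w_m|_m$, the expressions
\begin{equation}\label{der}
w,\,w_q,\,w_p\in\cA(C(\ov I)),\qquad w_{qq},\,w_{pq},\,w_{pp}\in\cA(L_r(I)),\qquad \tr_0w_{qq}\in\cA(\R)
\end{equation}
are bounded linear functions of $w\in X$.
Moreover, $W^2_r(I)\hookrightarrow C^{1+\alpha}(\ov I)$, so the norm of $w_m\cos(mq)$ in $C^{1+\alpha}(\ov\0)\cap W^2_r(\0)$ is at most $C(1+m)^2|w_m|_m$.
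Also, $|\cos(mq)|\leq e^m$ for complex $q$ with imaginary part in $[-1,1]$.
Summing over $m$, we obtain
\begin{equation}\label{emb}
X\hookrightarrow C^{1+\alpha}(\ov\0)\cap W^2_r(\0),\qquad\text{$w(\cdot,p)$ is real-analytic for $w\in X$, $p\in\ov I$.}
\end{equation}
Consequently, any $h\in X$ that solves \eqref{PB} is a strong solution and has the properties $(i)$ and $(ii)$ of Theorem \ref{T:MT}.

We next introduce the laminar flows. For $\lambda>2\G_M$ let
\[
a=a(\lambda):=\sqrt{\lambda-2\G}\in W^1_r(I),\qquad H(p;\lambda):=\int_{p_0}^p\frac{ds}{a(s)},\qquad Q(\lambda):=\lambda+2gH(0;\lambda).
\]
Because $aa'=-\gamma$ and $a(0)^2=\lambda$, the function $H=H(\cdot;\lambda)\in X$ solves \eqref{PB}--\eqref{PBC} with $Q=Q(\lambda)$.
Let $F_1(h)$ and $F_2(h,Q)$ be the left-hand sides of the first two equations of \eqref{PB}, the second being evaluated at $p=0$.
On the open set $\cO:=\{(\lambda,w)\in(2\G_M,\infty)\times X\,:\,\|\tr_0w_q\|_{\cA(\R)}<1\}$ we define
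\[
\cF(\lambda,w):=\Big(-a^3F_1(H+w),\ -\frac{\lambda}{2}F_2\big(H+w,Q(\lambda)\big)\Big).
\]
Then $\cF(\lambda,0)=0$, and every zero of $\cF$ gives a solution $h=H+w$ of \eqref{PB}.

\begin{lemma}\label{L:1}
The map $\cF:\cO\to Y$ is real-analytic, and
\[
\p_w\cF(\lambda,0)[w]=\sum(R_{\lambda,m}w_m)\cos(mq)\qquad\text{for $w\in X$},
\]
where $R_{\lambda,m}:W^2_{r,0}\to L_r(I)\times\R$ is given by
\[
R_{\lambda,m}w:=\big(-(a^3w')'+m^2aw,\ \lambda^{3/2}w'(0)-(g+\sigma m^2)w(0)\big).
\]
\end{lemma}

\begin{proof}
Binomial series in the Banach algebra $W^1_r(I)$ show that the powers of $a$ depend analytically on $\lambda$. Hence so do $H\in X$ and $Q(\lambda)$.
Each term of $a^3F_1(h)$ is a product of factors in $\cA(C(\ov I))$ with a single factor in $\cA(L_r(I))$, namely $\gamma$ or a second derivative of $h$.
The expression $F_2$ is a polynomial in $Q$ and in elements of $\cA(\R)$, among which $(1+\tr_0w_q^2)^{-3/2}$ is given by a convergent binomial series.
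All terms are even in $q$.
Thus analyticity follows from \eqref{prod} and \eqref{der}.
Using $H_p=1/a$, $(a^3)'=-3\gamma a$, and $2gH(0)-Q(\lambda)=-\lambda$, we compute
\begin{align*}
\p_hF_1(H)[w]&=w_{pp}+a^{-2}w_{qq}-3\gamma a^{-2}w_p=a^{-3}\big((a^3w_p)_p+aw_{qq}\big),\\
\p_hF_2(H,Q(\lambda))[w]&=\frac2\lambda\tr_0\big(gw-\lambda^{3/2}w_p-\sigma w_{qq}\big),
\end{align*}
which is the asserted formula.
\end{proof}

The only a priori estimate that we need concerns the Dirichlet problem for a single mode.

\begin{lemma}\label{L:2}
Let $\lambda>2\G_M$. For $m\in\N$, $f\in L_r(I)$, and $b\in\R$, the problem
\begin{equation}\label{Dir}
-(a^3w')'+m^2aw=f\quad\text{in $I$},\qquad w(0)=b,
\end{equation}
has a unique solution $w\in W^2_{r,0}$, and $|w|_m\leq C\big(\|f\|_r+(1+m)^2|b|\big)$.
\end{lemma}

\begin{proof}
Subtracting $b(1-p/p_0)$ from $w$ changes $\|f\|_r$ and $|w|_m$ by at most $C(1+m)^2|b|$, so we may assume that $b=0$.
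The Lax--Milgram theorem gives a unique weak solution $w\in H^1_0(I)$.
By the equation, $a^3w'$ belongs to the algebra $W^1_r(I)$, and hence $w\in W^2_r(I)$.

The function $\beta_\e(t):=t(t^2+\e)^{r/2-1}$, $\e>0$, is smooth and increasing.
Testing \eqref{Dir} with $\beta_\e(w)$ and dropping the nonnegative term $\int_Ia^3\beta_\e'(w)w'^2\,dp$, we get for $\e\to0$
\[
m^2\int_Ia|w|^r\,dp\leq\int_I|f|\,|w|^{r-1}\,dp.
\]
By H\"older's inequality $m^2\|w\|_r\leq C\|f\|_r$, and then $\|(a^3w')'\|_r\leq C\|f\|_r$ by \eqref{Dir}.
Since $a^3w'$ has a zero by Rolle's theorem, it follows that $\|a^3w'\|_{W^1_r}\leq C\|f\|_r$, and so $\|w\|_{W^2_r}\leq C\|f\|_r$.
The remaining term of $|w|_m$ is controlled by the interpolation inequality $m\|w'\|_r\leq C(\|w''\|_r+m^2\|w\|_r)$, which is the standard case $m=1$ rescaled to $m$ equal subintervals of $I$.
\end{proof}

We turn to the boundary condition on $p=0$. Let $K:=\{\varphi\in H^1(I)\,:\,\varphi(p_0)=0,\ \varphi(0)=1\}$ and
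\begin{align*}
B_{\lambda,m}(w,\varphi)&:=\int_I\big(a^3w'\varphi'+m^2aw\varphi\big)\,dp-(g+\sigma m^2)w(0)\varphi(0),\\
D(\lambda,m)&:=\inf_{\varphi\in K}B_{\lambda,m}(\varphi,\varphi).
\end{align*}
An integration by parts shows that
\begin{equation}\label{Green}
R_{\lambda,m}w=(f,\xi)\quad\Longrightarrow\quad \xi+\int_If\varphi\,dp=B_{\lambda,m}(w,\varphi)\quad\text{for all $\varphi\in K$}.
\end{equation}
Let $v_m=v_m(\cdot;\lambda)\in K$ be the solution of \eqref{Dir} with $f=0$ and $b=1$.
The form $B_{\lambda,m}$ is positive definite on $H^1_0(I)$, and $B_{\lambda,m}(\cdot,v_m)$ vanishes there.
Hence $v_m$ is the unique minimizer in the definition of $D(\lambda,m)$, and
\[
B_{\lambda,m}(w,v_m)=D(\lambda,m)w(0)\qquad\text{for $w\in W^2_{r,0}$}.
\]
Moreover $0\leq v_m\leq1$, because truncation at the levels $0$ and $1$ does not increase $B_{\lambda,m}(\varphi,\varphi)$ for $\varphi\in K$.
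Taking $\varphi=v_m$ in \eqref{Green}, we see that $R_{\lambda,m}w=(f,\xi)$ holds if and only if $w$ solves \eqref{Dir} with a value $b$ such that
\begin{equation}\label{red}
D(\lambda,m)\,b=\xi+\int_Ifv_m\,dp.
\end{equation}
The dispersion relation is therefore $D(\lambda,m)=0$. The next lemma solves it.

\begin{lemma}\label{L:3}
There is a positive integer $N$ such that for every $n\geq N$ there exists $\lambda_n>2\G_M$ with
\begin{equation}\label{disp}
D(\lambda_n,n)=0<D(\lambda_n,0).
\end{equation}
Whenever \eqref{disp} holds, we have
\begin{equation}\label{gap}
|D(\lambda_n,m)|\geq\Big|\frac{m^2}{n^2}-1\Big|\,D(\lambda_n,0)\qquad\text{for all $m\in n\N$}.
\end{equation}
\end{lemma}

\begin{proof}
The function $D(\cdot,m)$ is nondecreasing, since $a$ increases with $\lambda$.
It is continuous, since $a(\lambda')/a(\lambda)\to1$ uniformly as $\lambda'\to\lambda$.
Furthermore, $\int_I\varphi'^2\,dp\geq1/|p_0|$ for $\varphi\in K$, so that
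\[
D(\lambda,m)\geq\frac{(\lambda-2\G_M)^{3/2}}{|p_0|}-g-\sigma m^2\to\infty\qquad\text{as $\lambda\to\infty$}.
\]
Fix $\lambda_*$ with $D(\lambda_*,0)>0$, and choose $\varphi\in K$ with $0\leq\varphi\leq1$ supported so close to $p=0$ that $\int_Ia(\lambda_*)\varphi^2\,dp<\sigma$.
Then
\[
D(\lambda_*,n)\leq\int_Ia^3(\lambda_*)\varphi'^2\,dp-n^2\Big(\sigma-\int_Ia(\lambda_*)\varphi^2\,dp\Big)<0
\]
for all $n\geq N$, if $N$ is large enough.
The intermediate value theorem now gives $\lambda_n>\lambda_*$ satisfying \eqref{disp}.

The inequality \eqref{gap} is trivial for $m=0$. For $m\geq n$ and $t:=m^2/n^2\geq1$ we have $B_{\lambda,m}=tB_{\lambda,n}-(t-1)B_{\lambda,0}$.
Evaluating this identity at $\lambda=\lambda_n$ on the minimizer $v_n$ yields $D(\lambda_n,m)\leq-(t-1)D(\lambda_n,0)$.
\end{proof}

From now on $n$ and $\lambda_n$ satisfy \eqref{disp}, and $v_m:=v_m(\cdot;\lambda_n)$.
We define $w_*\in X$ and a bounded linear functional $\ell$ on $Y$ by
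\[
w_*:=v_n(p)\cos(nq),\qquad \ell(f,\xi):=\xi_n+\int_If_nv_n\,dp.
\]

\begin{prop}\label{P:1}
The operator $L:=\p_w\cF(\lambda_n,0)$ satisfies
\begin{equation}\label{CR}
\ke L=\spa\{w_*\},\qquad \im L=\ke\ell,\qquad \frac{d}{d\lambda}\Big|_{\lambda=\lambda_n}\ell\big(\p_w\cF(\lambda,0)[w_*]\big)\neq0.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{L:1}, the equation $Lw=(f,\xi)$ means that each $w_m$ solves \eqref{Dir} and \eqref{red} with the data $(f_m,\xi_m)$ and $b=b_m:=w_m(0)$.
For $m=n$, the relation \eqref{red} is the condition $\ell(f,\xi)=0$, and it leaves $b_n$ free.
For $m\neq n$ it determines $b_m$, and \eqref{gap} together with $0\leq v_m\leq1$ gives
\[
(1+m)^2|b_m|\leq C\big(\|f_m\|_r+|\xi_m|\big).
\]
Taking $(f,\xi)=0$, we obtain the kernel.
If $(f,\xi)\in\ke\ell$ and we choose $b_n=0$, then Lemma \ref{L:2} yields $|w_m|_m\leq C(\|f_m\|_r+|\xi_m|)$ for all $m$.
Multiplying by $e^m$ and summing, we find that $w\in X$, which identifies the range.
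Finally, \eqref{Green} shows that $\ell(\p_w\cF(\lambda,0)[w_*])=B_{\lambda,n}(v_n,v_n)$ for all $\lambda>2\G_M$, and the derivative of this expression is
\[
\int_I\Big(\frac{3a}{2}v_n'^2+\frac{n^2}{2a}v_n^2\Big)\,dp>0.\qedhere
\]
\end{proof}

We use the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR71} in its real-analytic form \cite[Theorem 8.3.1]{BT03}, which reads as follows.
Let $X,Y$ be Banach spaces, and let $\cF$ be a real-analytic map from a neighborhood of $(\lambda_n,0)\in\R\times X$ into $Y$ with $\cF(\lambda,0)=0$.
Assume that \eqref{CR} holds for some $w_*\in X\setminus\{0\}$ and $\ell\in Y'$.
Then there exist $\e>0$ and a real-analytic curve $(-\e,\e)\ni s\mapsto(\lambda(s),w(s))$ of zeros of $\cF$ such that
\begin{equation}\label{asex}
\lambda(0)=\lambda_n,\qquad w(s)=sw_*+O(s^2)\quad\text{in $X$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:MT}]
Let $N$ be as in Lemma \ref{L:3} and let $n\geq N$.
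By Lemma \ref{L:1} and Proposition \ref{P:1}, the theorem just quoted applies.
We let $\cC_n$ be the curve
\[
h(s):=H(\cdot;\lambda(s))+w(s),\qquad |s|<\e.
\]
It is real-analytic in $X$, and hence in $C^{1+\alpha}(\ov\0)$.
By \eqref{emb}, each $h(s)$ is a strong solution of \eqref{PB} with $Q=Q(\lambda(s))$ and has the properties $(i)$ and $(ii)$.
The point $h(0)=H(\cdot;\lambda_n)$ is laminar and satisfies \eqref{PBC}, so \eqref{PBC} holds along the whole curve after decreasing $\e$.

It remains to describe the profile.
Since $|\sin(mq)|\leq(m/n)|\sin(nq)|$ for $m\in n\N$, every $z\in X$ satisfies $|z_q(q,0)|\leq\|z\|_X|\sin(nq)|$.
Applying this to $z=w(s)-sw_*$, we infer from \eqref{asex} and $v_n(0)=1$ that
\[
\p_qh(s)(q,0)=-\big(ns+O(s^2)\big)\sin(nq)\qquad\text{uniformly in $q$}.
\]
Thus, for $0<|s|<\e$ and $\e$ small, the profile is strictly monotone on $[0,\pi/n]$.
As $h(s)$ is even and $2\pi/n$-periodic in $q$, the wave has minimal period $2\pi/n$, exactly one crest and one trough per period, and it is symmetric about the crest and trough lines.
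\end{proof}

We close by comparing the admissible periods with those found in \cite{CM14}.

\begin{rem}\label{R:N}
The proof works for every $n$ for which \eqref{disp} has a solution.
The Wronskian $W(0;\lambda,m^2)$ studied in \cite{CM14} is a positive multiple of $D(\lambda,m)$, and the bifurcation points used there satisfy $W(0;\lambda_n,n^2)=0<W(0;\lambda_n,0)$.
Hence none of them is lost.

The sufficient condition of \cite{CM14} for $N=1$ can also be read off directly.
Assume that $\lambda_0>2\G_M$ satisfies $g\int_Ia^{-3}(\lambda_0)\,dp=1$, and that $\varphi(p):=g\int_{p_0}^pa^{-3}(\lambda_0)\,ds$ satisfies $\int_Ia(\lambda_0)\varphi^2\,dp<\sigma$.
Then $\varphi\in K$ and $B_{\lambda_0,1}(\varphi,\varphi)<0$, while $D(\lambda,0)=(\int_Ia^{-3}(\lambda)\,dp)^{-1}-g>0$ for $\lambda>\lambda_0$.
For $\lambda_*$ slightly larger than $\lambda_0$, the identity $B_{\lambda_*,n}=n^2B_{\lambda_*,1}-(n^2-1)B_{\lambda_*,0}$ therefore gives $D(\lambda_*,n)<0<D(\lambda_*,0)$ for all $n\geq1$, and we may take $N=1$.
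\end{rem}

\end{document}
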